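\documentclass[a4paper,english]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\title{The entropy of one-head Turing machines on groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\begin{abstract}
Jeandel proved that the maximum speed and the entropy of a Turing machine
with one linear tape are computable. We determine what happens when the
tape is the Cayley graph of an arbitrary finitely generated group $G$. The
two quantities are computable if and only if $G$ is virtually cyclic. On
every other group, the entropies are exactly the nonnegative reals that
are upper semicomputable relative to the word problem of $G$, and all of
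them are reached by reversible machines. The same holds for speeds up to
$1/2$. In particular, a single head on a plane or on a tree can have an
uncomputable speed or entropy.
\end{abstract}

\maketitle

\section*{Introduction}

The functions that a Turing machine can compute do not depend on whether
its tape is a line, a plane or a tree. The shape of the tape may matter
much more when the machine is viewed as a \emph{dynamical system}, in the
manner of Moore \cite{Moore} and K\r{u}rka \cite{Kurka}, and is started
from an arbitrary configuration. Two basic invariants of this system are
its \emph{speed}, the largest rate at which the head can discover new
cells, and its \emph{entropy}, the growth rate of the number of histories
that the head can witness.

Delvenne and Blondel \cite{DB} showed that the entropy cannot be computed
for machines with several tapes. Jeandel \cite{Jeandel} then discovered
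that with one linear tape both invariants can be approximated to any
precision, and that the speed is rational. (Whether the entropy is
positive remains undecidable, even for reversible machines \cite{GOT}.) He
also asked which numbers occur as entropies.

Is Jeandel's theorem due to the single head, or to the line? The natural
setting for this question is that of one-head machines on a finitely
generated group $G$. Their traces were studied by Gajardo and Mazoyer
\cite{GM}, their computing power by da Cunha \cite{daCunha} and by Aubrun,
Barbieri and Sablik \cite{ABS}, and the reversible ones by Barbieri, Kari
and Salo \cite{BKS}. One might expect the theorem to extend to free groups,
as it rests on Hennie's crossing sequences \cite{Hennie}, and these make
sense on a tree. It does not. We prove the following for all finitely
generated groups and all finite generating sets.

\begin{itemize}
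\item If $G$ is virtually cyclic, the speed and the entropy are computable
and the speed is rational (Theorem~\ref{thm:cyclic}).
\item Otherwise, the entropies are \emph{exactly} the nonnegative numbers
that can be computed from above with an oracle for the word problem of
$G$. Each of them is the entropy of a \emph{reversible} machine
(Theorem~\ref{thm:entropy}). The same description holds for the speeds in
$[0,1/2]$ (Theorem~\ref{thm:speed}).
\end{itemize}
The bound $1/2$ is sharp: on a free group, all larger speeds are rational.

The first item is an adaptation of Jeandel's argument. The second is the
main result, and to our knowledge it is new even for $\mathbb Z^2$ and for
free groups. It is an analogue of the theorem of Hochman and Meyerovitch
\cite{HM} on the entropies of $\mathbb Z^2$-subshifts of finite type.
Barbieri \cite{Barbieri} extended that theorem to amenable groups that have
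a decidable word problem and a translation-like action of $\mathbb Z^2$.
For Turing machines no such hypothesis is needed. The theorem covers, for
instance, nonamenable groups, torsion groups and groups with an undecidable
word problem.

The reason for the dichotomy is easiest to see on the speed. A machine has
positive speed only if it spends a bounded time per cell on average. If $G$
is not virtually cyclic, a ball contains many more disjoint balls of a
smaller radius than the ratio of the radii. A head that explores these
balls recursively can afford to carry a large amount of data from one to
the next, because the trips are short compared with the volume explored.
So it can run longer and longer computations without losing its positive
speed. As in \cite{HM}, these computations monitor a density, which in our
case is the density of places where the head waits. We have to make this
work in a group about which the machine knows almost nothing, and to show
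that no initial configuration lets the head go faster than intended.

Section~\ref{sec:def} gives the definitions. Section~\ref{sec:line} treats
the cases where crossing sequences apply. Section~\ref{sec:main} contains
the construction and ends with the main theorems.

\section{Definitions}\label{sec:def}

Throughout, $G$ is an infinite group and $X$ is a finite symmetric
generating set that does not contain $1$. (On a finite group, the speed and
the entropy vanish.) We write $|g|$ for the word length,
$d(g,h)=|g^{-1}h|$ for the word metric, $B(r)$ for the ball of radius $r$
around $1$, and $\overline w$ for the element represented by a word $w$.
Logarithms are in base $2$.

A \emph{machine} $M$ on $G$ is a map
$\delta: Q\times\Sigma\to Q\times\Sigma\times(X\cup\{1\})$, with $Q$ and
$\Sigma$ finite. It acts on the set $Q\times\Sigma^G$ of
\emph{configurations} by moving the tape. If $\delta(q,c(1))=(q',a,s)$,
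then $M(q,c)=(q',c')$, where $c'(s^{-1})=a$ and $c'(g)=c(sg)$ for
$g\neq s^{-1}$. The machine is \emph{reversible} if this map is a
bijection. We will speak as if the tape were fixed and the head moved from
the cell $g$ to the cell $gs$.

\subsection*{The speed and the entropy}

A \emph{run} of $n$ steps is a sequence of $n+1$ successive configurations.
The first one is arbitrary. The \emph{trace} of the run is the
corresponding sequence of pairs (state, symbol under the head). Let $s_n$
be the largest number of distinct cells visited by a run of $n$ steps, and
let $T_n$ be the set of traces of these runs.

\begin{definition}
The \emph{speed} and the \emph{entropy} of $M$ are
\[ S(M)=\lim_n \frac{s_n}{n}=\inf_n\frac{s_n}{n},\qquad
   H(M)=\lim_n \frac{\log|T_n|}{n}=\inf_n\frac{\log|T_n|}{n}. \]
\end{definition}

The limits exist and equal the infima by subadditivity. For $G=\mathbb Z$
these are the quantities of \cite{Jeandel}. We will often use the following
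remark. A trace determines the path of the head and the initial symbols of
the visited cells. Conversely, these symbols, the initial state and $n$
determine the trace.

Here are two examples.
\begin{itemize}
\item The machine on $\mathbb Z^2$ that always moves right has speed $1$
and entropy $\log|\Sigma|$. In general $H(M)$ is the topological entropy of
the subshift of traces. On $\mathbb Z$ it is also that of the map $M$
\cite{Oprocha}. In this example the latter is infinite if $|\Sigma|\geq2$,
because of cells that the head never sees, and this is why we use traces.
\item Let the symbols be the permutations of $X$, and let the state consist
of a generator $s$ and a clock modulo $k$. At $j$ of the $k$ values of the
clock, the machine applies the symbol it reads to $s$ and moves in the
resulting direction. At the other values it waits. This machine is
reversible, and a suitable tape steers it along a geodesic ray. So on every
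$G$, every rational $j/k\in[0,1]$ is the speed of a reversible machine.
\end{itemize}

\subsection*{Semicomputable numbers}

An object is \emph{$G$-computable} if it is computed by an algorithm with
an oracle for the word problem of $G$. For a real number, this means
computed to any requested precision. A real is \emph{upper} (resp.\
\emph{lower}) \emph{$G$-semicomputable} if it is the infimum (resp.\
supremum) of a $G$-computable sequence of rationals. When the word problem
is decidable, the oracle can be dropped.

\begin{proposition}\label{prop:upper}
$S(M)$ and $H(M)$ are upper $G$-semicomputable, uniformly in $M$.
\end{proposition}
\begin{proof}
With the oracle we can construct $B(n)$ and simulate $M$ for $n$ steps on
all patterns over $B(n)$. This gives $s_n$ and $T_n$.
\end{proof}

\section{Where crossing sequences apply}\label{sec:line}

Jeandel's theorem does not apply as it stands to virtually cyclic groups.
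Grouping cells so as to obtain a linear tape makes the head see cells that
it did not visit, and this changes both invariants. We therefore rework his
argument, in a form that involves only finite runs.

Let $z$ generate a subgroup of finite index of $G$. Let $F\ni1$ be a finite
set such that every element is uniquely of the form $z^xf$ with $f\in F$.
After replacing $z$ by a large power $z^L$ and $F$ by
$\{z^if: 0\leq i<L,\ f\in F\}$, a move changes $x$ by at most $1$. The sets
$z^xF$ are the \emph{columns}, and two consecutive columns are separated by
a \emph{boundary}. We consider runs up to translation by powers of $z$, and
we charge each step to the column where it starts.

The \emph{crossing sequence} of a run at a boundary records, for each
crossing, its direction, the new state and the new value of $f$. If two
runs have the same nonempty crossing sequence at two boundaries, then the
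left side of the first and the right side of the second can be
\emph{glued} into a run, which performs the original steps on each side
\cite{Hennie}.

A \emph{block} is the part of a run between two boundaries that have the
same nonempty crossing sequence $w$. Its \emph{width} $\ell$ is its number
of columns, its \emph{time} $t$ is the number of steps charged to them, and
its \emph{size} is its number of visited cells. Its \emph{pattern} consists
of these cells with their initial symbols. Let $b(w,\ell,t)$ be the number
of patterns of blocks with the given parameters. Put
\[ S'=\sup\frac{\text{size}}{t},\qquad H'=\sup\frac{\log b(w,\ell,t)}{t}, \]
where both suprema range over all blocks, and are $0$ if there is none.

\begin{lemma}\label{lem:blocks}
$S(M)=S'$ and $H(M)=H'$.
\end{lemma}
\begin{proof}
Fix a run of $n_0$ steps that has a boundary with crossing sequence $w$. At
this boundary we can insert any $k$ blocks with parameters $(w,\ell,t)$,
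and get a run of $n_0+kt$ steps. Different sequences of patterns give
different traces. Hence $S(M)\geq S'$ and $H(M)\geq H'$.

Conversely, fix $k$ and call a crossing sequence \emph{short} if its length
is between $1$ and $k$. Let $\nu$ be the number of short sequences. A run
of $n$ steps crosses at most $n/k$ boundaries more than $k$ times. Scan the
boundaries from left to right, and whenever the sequence is short, jump to
the last boundary that has the same sequence. This cuts out at most $\nu$
disjoint blocks, and leaves at most $n/k+\nu+1$ visited columns. Therefore
\[ s_n\leq S'n+|F|(n/k+\nu+1). \]
For fixed $k$, there are polynomially many choices for the initial state
and for the positions and parameters of the blocks and remaining columns.
Given these, the trace is determined by the patterns, so
\[ |T_n|\leq n^{O(1)}\,2^{H'n}\,(|\Sigma|+1)^{|F|(n/k+\nu+1)}. \]
Let $n$, and then $k$, tend to infinity.
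\end{proof}

\begin{theorem}\label{thm:cyclic}
If $G$ is virtually cyclic, an algorithm computes $S(M)$ and $H(M)$ to any
given precision from the description of $M$. Moreover $S(M)$ is rational.
\end{theorem}
\begin{proof}
The word problem is decidable, so Proposition~\ref{prop:upper} gives
approximations from above. Enumerating all runs and their blocks gives
approximations from below, by Lemma~\ref{lem:blocks}.

Suppose $S(M)>0$. If a block contains a smaller block, we can remove the
latter by gluing. What remains is a block, and sizes and times add up. So
$S'$ is a supremum over the \emph{minimal} blocks, whose inner boundaries
have distinct crossing sequences. Such a block has $t\geq k(\ell-1-\nu)$
and size at most $|F|\ell$. Take $k>2|F|/S(M)$. The minimal blocks of ratio
at least $S(M)/2$ then have bounded width, hence bounded size and time.
They have finitely many ratios, so the supremum is attained.
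\end{proof}

A part of this argument survives on trees.

\begin{proposition}\label{prop:free}
Let $G$ be free, and let $X$ consist of a basis and its inverses. If
$S(M)>1/2$, then $S(M)$ is rational.
\end{proposition}
\begin{proof}
Take as boundaries the edges of the geodesic from the first to the last
position of the head, and include the label of the edge in the crossing
sequence. Take as columns the components of the tree with these edges
removed. Gluing and blocks work as before, and $S(M)\geq S'$.

A column has one cell on the geodesic, and each of its other visited cells
costs at least two steps. The decomposition of Lemma~\ref{lem:blocks} thus
gives $s_n\leq\max(S',1/2)\,n+n/k+\nu+1$, whence $S(M)=S'$. Now take $k=2$.
A minimal block of width $\ell$ and size $\ell+h$ has
$t\geq2h+2(\ell-1-\nu)$. So, for $1/2<\sigma<S(M)$, the minimal blocks of
ratio at least $\sigma$ have bounded size and time, and the supremum is
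again attained.
\end{proof}

\section{The speed and the entropy on all other groups}\label{sec:main}

From now on, $G$ is not virtually cyclic and $\gamma>0$ is upper
$G$-semicomputable. We build a reversible machine of entropy $\gamma$ and,
if $\gamma<1/2$, a reversible machine of speed $\gamma$. The two
constructions differ only in the values of some parameters.

We first find in $G$ a hierarchy of disjoint balls joined by short routes
(Lemma~\ref{lem:routes}). This is the only place where the hypothesis on
$G$ is used. We then describe a machine that explores such a hierarchy,
while carrying its description on a stack drawn in $G$. On a correct
description we can calculate the speed and the entropy exactly
(Lemma~\ref{lem:standard}), and a sequence of bits in the description tunes
them to $\gamma$. Finally, the machine verifies the description as it goes.
As a result, every run consists essentially of correct explorations and of
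steps that are too slow to matter (Lemma~\ref{lem:runs}).

\subsection{A hierarchy of routes}

Given a finite set $K$ of \emph{tracks}, a \emph{slot} is an element of
$G\times K$, and a \emph{route} is a nonempty word
$w=(s_1,\kappa_1)\cdots(s_n,\kappa_n)$ over $X\times K$. We put
$\overline w=s_1\cdots s_n$. The route \emph{occupies} the slots
$(s_1\cdots s_t,\kappa_t)$ for $1\leq t\leq n$, and it is \emph{simple} if
they are distinct.

\begin{lemma}\label{lem:routes}
There are a finite set $K_0$ of tracks, an even integer $N$ and an integer
$R\geq2$ with the following property. For every $\eta>0$ and every large
enough integer $r$, there are a computable sequence of integers
$(\ell_j)_{j\geq1}$ and $G$-computable routes
$w_{j,i}=(u_{j,i})^{e_{j,i}}$, for $j\geq1$ and $1\leq i\leq N$, such that,
with $r_j=rR^j$ and $m_j=1+\ell_1+\dots+\ell_j$:
\begin{enumerate}
\item[(a)] $|w_{j,i}|\leq r_j-r_{j-1}$, and
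$d(\overline w_{j,i},\overline w_{j,i'})>2r_{j-1}$ for $i\neq i'$;
\item[(b)] every product $w_{j,i_j}w_{j-1,i_{j-1}}\cdots w_{1,i_1}$ is
simple;
\item[(c)] $\ell_j\geq2j$, $\ell_j\geq|u_{j,i}|$ and $2^{\ell_j}>e_{j,i}$;
\item[(d)] $(r_j+m_j)\,m_j\leq\eta\,|B(r)|\,(N/2)^j$ for all $j\geq0$.
\end{enumerate}
\end{lemma}

The left side of (d) will be the cost of carrying a description of length
$m_j$ along the routes of level $j$. It is small compared with the
$N^j|B(r)|$ cells that these routes serve.

\begin{proof}
\emph{Case 1: $G$ is not virtually nilpotent.} We use a theorem of
Breuillard, Green and Tao \cite[Corollary 11.2]{BGT}: for every $k$ there
is $n_0$ such that, if $|B(2n)|\leq k|B(n)|$ for a single $n\geq n_0$, then
$G$ is virtually nilpotent. Thus $|B(2n)|>275\,|B(n)|$ for all large $n$,
and in particular $|B(r)|/r^2\to\infty$.

Take $R=11$, $N=242$, $\ell_j=10r_{j-1}$, and all exponents equal to $1$.
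Then $m_j\leq r_j$, so $(r_j+m_j)m_j\leq2r^2\,121^j$, and (d) holds for
large $r$.

Let $a_j$ be the lexicographically first geodesic word of length
$6r_{j-1}$. Let $A_j$ be the set of cells on the path labelled $a_j$ that
\emph{ends} at $1$. We take $w_{j,i}=y_{j,i}a_j$, where $y_{j,i}$ is a
geodesic word of length at most $4r_{j-1}$. We require the endpoints
$\overline w_{j,i}$ to be at distance more than $2r_{j-1}$ from each other,
and more than $r_{j-1}$ from $A_{j+1}$.

The endpoints can be chosen greedily, using the oracle. Indeed, there are
$|B(4r_{j-1})|$ candidates. The path $A_{j+1}$ has length $66r_{j-1}$, so
its $r_{j-1}$-neighbourhood is covered by $34$ balls of radius $2r_{j-1}$.
The earlier endpoints exclude at most $241$ more balls of this radius, and
$34+241=275$. This gives (a) and (c).

We use four tracks, which tell the parity of $j$ and whether a letter
belongs to $y_{j,i}$ or to $a_j$. Geodesics do not meet themselves. So, for
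(b), it is enough to show that the route of level $k$ in the product misses
those of levels at most $k-2$. Let $g_k$ be the cell where the route of
level $k$ starts. By (a), the routes of levels at most $k-2$ stay in the
ball
\[ B'=g_{k-2}B(r_{k-2})\subseteq g_{k-1}B(r_{k-1}). \]
The part $y_{k,i_k}$ has length at most $4r_{k-1}$ and ends at distance
$6r_{k-1}$ from $g_{k-1}$, so it misses $B'$. The part $a_k$ lies in
$g_{k-1}A_k$, which misses $B'$ by the choice of $w_{k-1,i_{k-1}}$.

\emph{Case 2: $G$ is virtually nilpotent.} Let $G_0$ be a nilpotent
subgroup of finite index. If its abelianization had rank at most $1$, all
the further quotients of its lower central series would be finite, and $G$
would be virtually cyclic. So there is a surjective homomorphism
$\varphi:G_0\to\mathbb Z^2$. Since the index is finite, there is an integer
$c$ with $\|\varphi(g)\|_\infty\leq c|g|$ for all $g\in G_0$.

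Choose words $\mathsf a,\mathsf b$ over $X$ that represent preimages of
$(1,0)$ and $(0,1)$, and give each of their $\lambda=|\mathsf a|+|\mathsf b|$
letter positions its own track. Any product of copies of $\mathsf a$ and
$\mathsf b$ is simple, because different copies start at cells with
different images under $\varphi$.

Choose an even $n$ so that $N=n^2$ and $R=3cn\lambda+1$ satisfy $N\geq4R$.
The routes of level $j$ are
\[ (\mathsf a^x\mathsf b^y)^{3cr_{j-1}},\qquad 1\leq x,y\leq n. \]
They satisfy (b). Their length is at most $(R-1)r_{j-1}$ and their
endpoints are at distance at least $3r_{j-1}$, which gives (a). Condition
(c) holds with $\ell_j=c'(j+\lceil\log r\rceil)$ for a suitable constant
$c'$. Then $m_j=O((j+1)^2\log r)$, so
$(r_j+m_j)m_j=O((2R)^j\,r\log r)$, uniformly in $j$ and $r$. The elements
represented by the words $\mathsf a^x\mathsf b^y$ are distinct, so
$|B(r)|=\Omega(r^2)$, and (d) follows.
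\end{proof}

We let $K$ consist of $K_0$ and four additional tracks.

\subsection{Reversible programs on a stack}

It is convenient to use partial machines in Bennett's format
\cite{Bennett}. A \emph{program} is a finite set of rules of two kinds:
$(q,a)\to(q',a')$, which writes without moving, and $q\to(q',s)$, which
moves without reading. Its \emph{reverse} has the rules $(q',a')\to(q,a)$
and $q'\to(q,s^{-1})$. We require that at most one rule applies to any
configuration, both in the program and in its reverse. The program
\emph{blocks} when no rule applies.

As in \cite{KO}, a program defines a reversible machine $M$ with states
$Q\times\{+,-\}$. With the sign $+$ it applies the program, with the sign
$-$ it applies the reverse, and instead of blocking it changes the sign.
Every run of the program is a run of $M$. Conversely, a run of $M$ of $n$
steps goes back and forth along a run of the program of at most $n$ steps.
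Its trace is determined by $n$, the trace of the latter, the starting point
and the initial sign. Hence, to estimate $S(M)$ and $H(M)$, we only need to
consider runs of the program.

Our alphabet will be
\[ \Sigma=\{0,1\}^p\times\Lambda^K, \]
where $p\geq1$. The first of the $p$ bits is the \emph{probe bit}, and the
others are never used. Each slot holds an element of $\Lambda$. This is
either the blank, or a triple made of a down pointer in $X\times K$, an up
pointer in $(X\times K)\cup\{\mathrm{top}\}$, and a \emph{letter}. The
state always records a track, so that the head is on a slot.

The slot $(gs,\kappa')$ is \emph{above} the slot $(g,\kappa)$ if the up
pointer of the second is $(s,\kappa')$ and the down pointer of the first is
$(s^{-1},\kappa)$. A slot has at most one slot above it and at most one
below it. So, in \emph{any} configuration, going down from a top slot gives
a finite or infinite sequence of distinct slots. We call this sequence the
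\emph{stack}, and its members \emph{squares}. We use the following
instructions.
\begin{itemize}
\item Apply a partial injection to the state, the current letter and the
probe bit. It may depend on whether the square is the top.
\item Go \emph{up} or \emph{down} one square, and block if there is none.
\item \emph{Push}. The head must be at the top, on a letter that displays a
pair $(s,\kappa)$. This pair becomes the up pointer, and the head moves to
the slot that it designates. If this slot is not blank, the program blocks.
Otherwise the slot becomes the new top, with an empty letter.
\item \emph{Pop}, which is the reverse of push.
\end{itemize}
Each moving instruction takes three rules. The first copies a pointer into
the state, the second moves, and the third erases the copy with the help of
the opposite pointer. Thus the instructions are reversible on all
configurations. Until the program blocks, they act on the stack as they
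would on an ordinary linear tape.

A letter consists of a \emph{data} symbol, an optional \emph{end mark} and
a \emph{scratch} symbol. The \emph{register} is the part of the stack from
the top down to the first end mark. A \emph{routine} is a piece of program
with one entry and one exit, at both of which it checks that the head is at
the top.

Routines can be composed and reversed. Branches and loops follow the usual
discipline of reversible programming \cite{YAG}: where two paths meet, a
test must tell which one was used, and the program blocks if the test
disagrees. In particular, a loop ``from $A$ until $B$'' requires that $A$
holds on entry and at no later iteration. For example, the head passes over
the register by the loop ``from the top until the end mark, go down'', and
it comes back by the reverse loop.

A \emph{regular injection} is a length-preserving partial injection on
words whose graph, read as a set of words of pairs, is a regular language.

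\begin{lemma}\label{lem:regular}
Let $f$ be a regular injection on data words. If the scratch alphabet is
large enough, some routine replaces the data $x$ of the register by $f(x)$.
It blocks if $f(x)$ is undefined or if the scratch is not blank. Otherwise
it visits only the register and leaves the scratch blank. Its duration
depends only on the length $m$ of the register, and is $O(m)$.
\end{lemma}
\begin{proof}
Take a finite automaton for the graph of $f$. A downward pass computes the
set of states reachable on each prefix of $x$, with any output. An upward
pass computes the set of states from which each suffix can be accepted.
These sets determine each letter of $f(x)$, or show that it is undefined.
Both passes are reversible if they record their previous set in a blank
scratch layer at each square. We write $f(x)$ in another scratch layer and
undo the two passes.

This maps $(x,\text{blank})$ to $(x,f(x))$. Following Bennett
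\cite{Bennett}, we now exchange the two layers and apply the reverse of the
same procedure for $f^{-1}$, which is also a regular injection. This gives
$(f(x),\text{blank})$. In each pass we can spend the same time on all
letters.
\end{proof}

In particular, a routine can test a regular property of the register, or
require it.

\subsection{The machine}

A register is \emph{well formed} if it consists, from the top down, of one
\emph{header} square and $j\geq0$ \emph{records}. The number $j$ is its
\emph{level}. The header holds a bit $b$, the \emph{flag}. A record is a
sequence of squares, of which the first and the last are marked. It holds,
in parallel layers:
\begin{itemize}
\item routes $u_i^{e_i}$ for $0\leq i\leq N$, each given by the word $u_i$
and the binary expansion of $e_i\geq1$;
\item a bit $\beta$, the \emph{claim}, which is said to be \emph{true} if
it equals $1$ exactly when the route $u_0^{e_0}$ represents the identity;
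\item a bit $\rho$, and an \emph{index} in $\{0,\dots,N\}$.
\end{itemize}
There are also some work fields, which are blank between the routines
below. A well-formed register is \emph{clean} if its work fields are blank
and all its indices are $0$. These are regular properties. Each of the next
four routines starts by requiring a well-formed register of level at least
$1$, with blank work fields. We write $m$ for its length.

\smallskip
\textsc{Travel}. Let $i$ be the index of the last record. This routine
pushes the route $u_i^{e_i}$ and takes the register along. It keeps a
cursor in $u_i$ and a binary counter in the last record. From (first
letter, $0$) until (first letter, $e_i$), it repeats the following:
\begin{enumerate}
\item display in the header the letter under the cursor, and push;
\item shift the data one square up, then move the end mark one square up;
\item erase the displayed letter, and advance the cursor cyclically,
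incrementing the counter when the cursor wraps around.
\end{enumerate}
It then erases the cursor and the counter. Apart from the push and the move
of the end mark, all these operations are regular injections. The duration
is $O(e_i|u_i|\,m)$, and depends only on $m$ and on the length of the
route.

\smallskip
\textsc{Descend}. This routine requires that the last record has an index
$i\geq1$ and that all other indices are $0$. It calls \textsc{Travel}. If
$i>N/2$, it exchanges the flag with the bit $\rho$ of the last record. It
then moves the end mark to the square just above this record. The result is
a clean register, one level lower, with the detached record lying right
below it. The reverse of this routine is called \textsc{Ascend}.

\smallskip
\textsc{Test}. This routine is applied to a clean register, so that
\textsc{Travel} follows the route $u_0^{e_0}$ of the last record. It adds
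the probe bit, modulo $2$, to a bit of the state that is initially $0$. It
travels, flips the probe bit, travels back, and adds the probe bit again.
The bit of the state is now $1$ exactly when the route represents the
identity. The routine requires this bit to equal the claim of the last
record, and erases it with the help of the claim. It then makes the trip
once more, to restore the flipped bit. Thus \textsc{Test} changes nothing,
and it can finish only if the claim of the last record is true.

\smallskip
\textsc{Check}. Fix a universal machine $\mathcal U$ with a one-sided tape,
which reads a code $\pi$ in one layer and an input in another. Its tape
will be the register, and its input the sequence of records. The code $\pi$
is chosen later.

The routine first writes the first $m$ letters of $\pi\$\#\#\#\cdots$ in a
work layer. This takes one pass down and one pass up, with the state
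counting the letters of $\pi$. The symbol $\$$ makes the end of this count
reversible. The routine then performs $m-1$ steps of $\mathcal U$, with
dummy steps if $\mathcal U$ has halted. Each step appends the rule it used
to a history layer, and is therefore a regular injection. If $\mathcal U$
has halted, the routine blocks. Otherwise it undoes all of the above. The
duration is $O(m^2)$ and depends only on $m$. The alphabet does not depend
on $\pi$.

\smallskip
The main program has three control points.
\begin{description}
\item[Enter] If the level is $0$, make a tour and go to Exit. Otherwise
call \textsc{Test} and \textsc{Check}, and go to Next.
\item[Next] If the index of the last record is $N$, reset it to $0$ and go
to Exit. Otherwise increase it by $1$, call \textsc{Descend}, and go to
Enter.
\item[Exit] Call \textsc{Ascend} and go to Next.
\end{description}
The two ways of reaching Next are told apart by the index, and the two ways
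of reaching Exit by the level. So the program is reversible.

A \emph{tour} consists of $W$ idle steps if the flag is $1$ and none if it
is $0$, followed by $2(|B(r)|-1)$ moves around a spanning tree of the ball
of radius $r$ centred at the head. It writes nothing and ignores what it
sees. Every rule outside the tours is delayed by $D-1$ idle steps. It thus
becomes a \emph{slow step}, which lasts $D$ units of time and contains at
most one move.

The parameters of the program are $p,D,r,W$ and $\pi$. Note that $\Lambda$
depends on none of them.

A \emph{call} of level $j$ is a run from Enter, with a clean register of
level $j$, to the matching arrival at Exit. It is \emph{complete} if it
gets there. By induction on $j$, a complete call makes $N$ complete calls
of level $j-1$ if $j\geq1$, contains $N^j$ tours, never goes below its
initial register on the stack, and restores the tape and the position of
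the head. The register of a subcall of level $k$ consists of a header and
of the first $k$ records of the initial register.

\subsection{Standard calls}

The claims will serve as an oracle. It is known that a head which can mark
cells can solve the word problem \cite{daCunha,ABS}. Here we also need the
questions to be simple routes.

Keep a list of words, which initially contains only the empty word. Go
through the listed words $u$ in order. For each $s\in X$ and each listed
$v$, ask whether $usv^{-1}$ represents the identity, and append $us$ to the
list if all the answers are negative. This breadth-first search lists one
geodesic word for each element of $G$. Its answers give the listed word for
each product $us$, so they decide the word problem.

Let $x_j$ be the $j$-th question. It has length less than $2j$. We make it
a route by putting its parts $u$, $s$ and $v^{-1}$ on three of the
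additional tracks. Since $u$ and $v$ are geodesic, this route is simple. We
put $w_{j,0}=x_j$.

A \emph{standard record} of level $j$ has length $\ell_j$, blank work
fields and index $0$. It holds the routes $w_{j,0},\dots,w_{j,N}$, in a
fixed format, and a true claim. The routes fit by
Lemma~\ref{lem:routes}(c). Its bit $\rho_j$ is arbitrary. A call of level
$j$ is \emph{standard} if its records are standard of levels $1,\dots,j$.
Its register then has length $m_j$.

Put $V_0=B(r)$ and $U_0=\emptyset$. Let $U_j$ consist of the slots occupied
by $w_{j,0},\dots,w_{j,N}$, together with the translates
$\overline w_{j,i}U_{j-1}$ for $1\leq i\leq N$. Let $V_j$ consist of the
cells of these routes, together with the translates
$\overline w_{j,i}V_{j-1}$. By Lemma~\ref{lem:routes}(a), we have
$V_j\subseteq B(r_j)$ and $U_j\subseteq V_j\times K$, and in both
definitions the $N$ translates are disjoint.

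\begin{lemma}\label{lem:standard}
Consider a standard call of level $j$ that starts in the cell $1$, with
flag $b$ and bits $\rho_1,\dots,\rho_j$.
\begin{enumerate}
\item If it is complete, it visits exactly $V_j$ and the cells of its
initial register. The slots onto which it pushes are those of $U_j$, and
they are initially blank.
\item If it is complete, its duration is
\[ \theta_j+WN^j\Bigl(b\,2^{-j}+\sum_{i\leq j}\rho_i2^{-i}\Bigr), \]
where $\theta_0=2(|B(r)|-1)+Do_0$ and $\theta_j=N\theta_{j-1}+Do_j$. The
sequence $(o_j)$ is $G$-computable and does not depend on $p,D,W,\pi$. It
satisfies $o_j\leq C(r_j+m_j)m_j$, where $C$ does not depend on any of the
parameters.
\item If the slots of $U_j$ and the scratch of the register are initially
blank, then the call is complete, unless $\mathcal U$ halts during some
\textsc{Check}.
\end{enumerate}
\end{lemma}
\begin{proof}
The first item follows by induction from the description of the program.

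Let $o_j$ be the number of slow steps of the call outside its subcalls. For
$j\geq1$ they consist of $2N+4$ trips along routes of length at most $r_j$,
one \textsc{Check}, and a bounded number of other passes over the register.
This gives the bound. The number $o_j$ depends only on the lengths of the
records and of the routes, and can be calculated from them.

Half of the subcalls receive the flag $b$, and the other half the flag
$\rho_j$. So the proportion $f_j(b)$ of tours with flag $1$ satisfies
$f_0(b)=b$ and $f_j(b)=\frac12(f_{j-1}(b)+f_{j-1}(\rho_j))$. This gives the
second item.

For the third, the claims are true, so the only other way to block is to
push onto a slot that is not blank. At any time, the squares added by the
call occupy a prefix of a route $w_{j,i_j}\cdots w_{k+1,i_{k+1}}x_k$, or of
a route $w_{j,i_j}\cdots w_{1,i_1}$. These routes are simple by
Lemma~\ref{lem:routes}(b), and all other slots of $U_j$ are blank at that
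time.
\end{proof}

\subsection{Choosing the parameters}

We define the \emph{yield} of level $j$ by
\[ Y_j=|V_j|\ \text{ for the speed},\qquad
   Y_j=|V_j|\log|\Sigma|-|U_j|\log|\Lambda|\ \text{ for the entropy}. \]
In the second case, $2^{Y_j}$ is the number of patterns on $V_j$ in which
the slots of $U_j$ are blank.

Take $p=1$ for the speed, and any integer $p>2\gamma$ for the entropy. In
both cases $p>2\gamma$ and $Y_j\geq p|V_j|\geq pN^j|B(r)|$. The alphabet is
now fixed. Choose an integer $D$, and then a rational $\eta>0$, such that
\begin{equation}\label{eq:D}
 \frac{\log|\Sigma|}{D}<\gamma<\frac{p}{2+2CD\eta}.
\end{equation}
Then fix $r\geq2$ and the routes by Lemma~\ref{lem:routes}. By (d),
\[ o_j/N^j\leq C\eta\,|B(r)|\,2^{-j}\qquad\text{and}\qquad m_j/N^j\to0. \]

Each cell of $V_j$ or slot of $U_j$ outside the $N$ disjoint translates
costs at least one of the $o_j$ slow steps. Hence
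$|Y_j-NY_{j-1}|\leq o_j\log|\Sigma|$. It follows that the limits
\[ y=\lim_j Y_j/N^j,\qquad \tau=\lim_j\theta_j/N^j \]
exist and are approached at a known geometric rate. So they are
$G$-computable. They do not depend on $W$ or $\pi$, and they satisfy
$y\geq p|B(r)|$ and $\tau\leq(2+2CD\eta)|B(r)|$. By \eqref{eq:D},
$y/\tau>\gamma$.

Choose an integer $W>y/\gamma$, and define $\rho^*\in(0,1)$ by
\begin{equation}\label{eq:rho}
 \frac{y}{\tau+W\rho^*}=\gamma .
\end{equation}
Since $\rho^*=(y/\gamma-\tau)/W$, this number is \emph{lower}
$G$-semicomputable. Call an infinite sequence of records \emph{admissible}
if they are standard of levels $1,2,\dots$ and
$\sum_j\rho_j2^{-j}\geq\rho^*$.

It remains to choose $\pi$. It is the code of an ordinary machine $P$,
without oracle, that reads an infinite word. This machine runs the
following verifications in parallel, and halts as soon as one of them
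fails.
\begin{enumerate}
\item The input is a sequence of records of lengths $\ell_1,\ell_2,\dots$.
\item The route number $0$ of the $j$-th record is the $j$-th question of
the breadth-first search, when the earlier questions are answered by the
earlier claims.
\item The records are standard.
\item Each rational in an enumeration with supremum $\rho^*$ is at most
$2^{-j}+\sum_{i\leq j}\rho_i2^{-i}$, for every $j$.
\end{enumerate}
The last two verifications need the word problem, and $P$ uses the claims
in place of the oracle.

If the second verification never fails and all the claims are true, then by
induction the questions are the $x_j$, and the simulated oracle is correct.
So $P$ has the following two properties. It never halts on an admissible
sequence. And if it never halts on a word, then this word is a sequence of
finite records, which is admissible provided that all its claims are true.

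The program is now completely defined. Let $M$ be the corresponding
reversible machine.

\begin{proposition}\label{prop:lower}
We have $S(M)\geq\gamma$ in the construction for the speed, and
$H(M)\geq\gamma$ in the construction for the entropy.
\end{proposition}
\begin{proof}
Take an admissible sequence with $\sum_j\rho_j2^{-j}=\rho^*$. Form a
register with the flag $0$ and the first $j$ records. Lay it along a
geodesic that ends at $1$, on the last additional track, which no standard
route uses. Leave the slots of $U_j$ blank, and start at Enter.

Every \textsc{Check} sees a prefix of an admissible sequence. So the call
is complete by Lemma~\ref{lem:standard}, whatever the rest of the tape
contains. Its duration $t_j$ satisfies $t_j/N^j\to\tau+W\rho^*$.

For the speed, the call visits at least $Y_j$ cells. For the entropy, fix
the symbols in the $m_j$ cells of the register. At least
$2^{Y_j}|\Sigma|^{-m_j}$ patterns on $V_j$ remain possible, and they give
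distinct traces. In both cases we conclude by \eqref{eq:rho}.
\end{proof}

\subsection{Arbitrary configurations are no better}

A call of level $k$ is \emph{certified} if it is complete and its records
are the first $k$ records of an admissible sequence.

\begin{lemma}\label{lem:runs}
For every $k$ there is a constant $c_k$ such that every run of the program
splits into certified calls of level $k$, slow steps, and at most $c_k$
other units of time.
\end{lemma}
\begin{proof}
We first show that there is $J\geq k$ with the following property: if a
clean register of level at least $J$ has only true claims and passes
\textsc{Check}, then its first $k$ records begin an admissible sequence.

Otherwise there are counterexamples of unbounded levels. After passing to a
subsequence, their records converge, square by square, to an infinite word
$\omega$. If $P$ halted on $\omega$, then $\mathcal U$ would halt after a
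finite number of steps, having read finitely many squares. All but finitely
many of the counterexamples would then fail \textsc{Check}. So $P$ does not
halt, and $\omega$ is a sequence of finite records. Each finite initial
list of these records is shared by all but finitely many of the
counterexamples. Hence the claims of $\omega$ are true, and $\omega$ is
admissible. Its first $k$ records now give a contradiction.

Now consider an arbitrary run. It is enough to bound the number of tours,
whole or partial, that lie outside certified calls of level $k$. Each tour
leads to Exit, so at most one of them precedes the first arrival there.

At Exit the program calls \textsc{Ascend}, on a tape about which we know
nothing. This routine may block or run forever, and then there are no more
tours. But if it finishes, it has retraced an execution of
\textsc{Descend}. So it started from a clean register of some level $j$,
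and it produced a well-formed register of level $j+1$, in which only the
last index is nonzero. The program then makes fewer than $N$ calls of level
$j$, returns to Exit with a register of level $j+1$, and so on.

Thus the rest of the run consists of slow steps and of \emph{outer} calls,
with fewer than $N$ outer calls of each level. All of them are complete,
except possibly the last. Those of levels less than $J$ contain at most
$N^{J+1}$ tours in total.

Consider an outer call of level $j\geq J$. Before its first tour, it passes
\textsc{Check} at level $j$, and \textsc{Test} at each of the levels
$j,j-1,\dots,1$. So if it contains a tour, all its claims are true, and its
first $k$ records begin an admissible sequence. Each of its tours then lies
in a call of level $k$ with these records. These calls are certified,
except possibly one that is unfinished when the run ends. Altogether, at
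most $1+N^{J+1}+N^k$ tours lie outside certified calls.
\end{proof}

\begin{proposition}\label{prop:nobetter}
We have $S(M)\leq\gamma$ in the construction for the speed, and
$H(M)\leq\gamma$ in the construction for the entropy.
\end{proposition}
\begin{proof}
Let $\epsilon>0$. By Lemma~\ref{lem:standard}, a certified call of level
$k$ has duration
\[ t\geq\theta_k+WN^k(\rho^*-2^{-k})=N^k(\tau+W\rho^*-o(1)). \]
So, by \eqref{eq:rho}, for any constant $c$ and all large enough $k$,
\begin{equation}\label{eq:yield}
 Y_k+c\,m_k\leq(\gamma+\epsilon)\,t .
\end{equation}
Split a run of $n$ steps as in Lemma~\ref{lem:runs}, and let $n_1$ be the
time spent in certified calls. Outside these calls, the head moves at most
$(n-n_1)/D+c_k$ times.

We start with the speed. A certified call visits at most $Y_k+m_k$ cells.
By \eqref{eq:yield} and \eqref{eq:D}, the run visits at most
\[ (\gamma+\epsilon)n_1+(n-n_1)/D+c_k+1\leq(\gamma+\epsilon)n+c_k+1 \]
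cells.

For the entropy, the trace of a certified call is determined by three
things: the slots of its initial register relative to the head, the symbols
in the corresponding cells, and a pattern on $V_k$ in which $U_k$ is blank.
So certified calls have at most $2^{Y_k+cm_k}$ traces in all, where $c$
does not depend on $k$.

A run contains at most $n/N^k$ certified calls. So, if $k$ is large, there
are $O(2^{\epsilon n})$ choices for the times at which they begin and end.
Given these times, the trace of the run is determined by its first letter,
the traces of the certified calls, and the symbol found after each of the
other moves. By \eqref{eq:yield} and \eqref{eq:D}, this leaves
\[ O\bigl(2^{(\gamma+\epsilon)n_1}\,|\Sigma|^{(n-n_1)/D+c_k}\bigr)
   =O\bigl(2^{(\gamma+\epsilon)n}\bigr) \]
possibilities. Hence $H(M)\leq\gamma+2\epsilon$.
\end{proof}

\subsection{The main theorems}

\begin{theorem}\label{thm:speed}
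Let $G$ be a finitely generated group that is not virtually cyclic, with
any finite symmetric generating set. For $\sigma\in[0,1/2]$, the following
are equivalent:
\begin{enumerate}
\item $\sigma$ is the speed of a machine on $G$;
\item $\sigma$ is the speed of a reversible machine on $G$;
\item $\sigma$ is upper semicomputable relative to the word problem of $G$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:entropy}
Let $G$ be a finitely generated group that is not virtually cyclic, with
any finite symmetric generating set. For $\alpha\geq0$, the following are
equivalent:
\begin{enumerate}
\item $\alpha$ is the entropy of a machine on $G$;
\item $\alpha$ is the entropy of a reversible machine on $G$;
\item $\alpha$ is upper semicomputable relative to the word problem of $G$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of both theorems]
Clearly (2) implies (1), and (1) implies (3) by
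Proposition~\ref{prop:upper}. Propositions~\ref{prop:lower}
and~\ref{prop:nobetter} show that (3) implies (2) when $0<\sigma<1/2$ and
when $\alpha>0$. The identity machine has speed and entropy $0$, and the
speed $1/2$ is given by the second example of Section~\ref{sec:def}.
\end{proof}

\begin{corollary}
For a finitely generated group $G$, the following are equivalent:
\begin{enumerate}
\item $G$ is virtually cyclic;
\item an algorithm approximates the entropy of machines on $G$ to any
precision;
\item an algorithm approximates their speed to any precision;
\item every reversible machine on $G$ has a computable entropy;
\item every reversible machine on $G$ has a rational speed.
\end{enumerate}
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:cyclic}, (1) implies the other statements. If (1)
fails, apply the two theorems to a number in $(0,1/2)$ that is upper
semicomputable and not computable.
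\end{proof}

For the two most familiar tapes we also obtain all the speeds.

\begin{corollary}
With the standard generators, the speeds on $\mathbb Z^2$ are exactly the
upper semicomputable numbers in $[0,1]$. On a free group of rank at least
$2$, they are exactly the upper semicomputable numbers in $[0,1/2]$ and the
rationals in $[1/2,1]$.
\end{corollary}
\begin{proof}
All rationals in $[0,1]$ are speeds. For free groups, combine this with
Theorem~\ref{thm:speed} and Proposition~\ref{prop:free}. On $\mathbb Z^2$,
let the tour sweep $B(r)$ row by row, which takes $|B(r)|+O(r)$ moves. For
large $r$ we then have $\tau\leq(1+\eta+2CD\eta)|B(r)|$. So $y/\tau>\gamma$
can be arranged for every $\gamma<1$, and the rest of the proof is
unchanged.
\end{proof}

\section*{Open Problems}

Our theorems describe the set of entropies for all finitely generated
groups except the virtually cyclic ones. For those, we have only shown that
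the entropies are computable, and we have not addressed Jeandel's question
of which computable numbers occur.

The last corollary shows that the speeds above $1/2$ depend on the geometry
of the Cayley graph. Is there always a threshold below which all upper
$G$-semicomputable numbers are speeds, and above which all speeds are
rational?

Finally, our machines have a large alphabet, although a single one suffices
for all the speeds below $1/2$ on a given Cayley graph. We do not know
whether two symbols are enough to obtain an uncomputable entropy on every
group that is not virtually cyclic.

\begin{thebibliography}{99}

\bibitem{ABS} N. Aubrun, S. Barbieri and M. Sablik, \emph{A notion of
effectiveness for subshifts on finitely generated groups}, Theoret. Comput.
Sci. 661 (2017), 35--55.

\bibitem{Barbieri} S. Barbieri, \emph{On the entropies of subshifts of
finite type on countable amenable groups}, Groups Geom. Dyn. 15 (2021);
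arXiv:1905.10015.

\bibitem{BKS} S. Barbieri, J. Kari and V. Salo, \emph{The group of
reversible Turing machines: subgroups, generators, and computability},
Forum Math. Sigma (2025); arXiv:2303.17270.

\bibitem{Bennett} C. H. Bennett, \emph{Logical reversibility of
computation}, IBM J. Res. Develop. 17 (1973), 525--532.

\bibitem{BGT} E. Breuillard, B. Green and T. Tao, \emph{The structure of
approximate groups}, Publ. Math. IH\'ES 116 (2012), 115--221.

\bibitem{daCunha} A. da Cunha, \emph{Turing machines on graphs and
inescapable groups}, arXiv:1005.2636.

\bibitem{DB} J.-C. Delvenne and V. D. Blondel, \emph{Quasi-periodic
configurations and undecidable dynamics for tilings, infinite words and
Turing machines}, Theoret. Comput. Sci. 319 (2004), 127--143.

\bibitem{GM} A. Gajardo and J. Mazoyer, \emph{One head machines from a
symbolic approach}, Theoret. Comput. Sci. 370 (2007), 34--47.

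\bibitem{GOT} A. Gajardo, N. Ollinger and R. Torres-Avil\'es, \emph{Some
undecidable problems about the trace-subshift associated with a Turing
machine}, Discrete Math. Theor. Comput. Sci. 17:2 (2015), 267--284.

\bibitem{Hennie} F. C. Hennie, \emph{One-tape, off-line Turing machine
computations}, Inform. Control 8 (1965), 553--578.

\bibitem{HM} M. Hochman and T. Meyerovitch, \emph{A characterization of the
entropies of multidimensional shifts of finite type}, Ann. of Math. 171
(2010), 2011--2038.

\bibitem{Jeandel} E. Jeandel, \emph{Computability of the entropy of
one-tape Turing machines}, STACS 2014, LIPIcs 25, 421--432;
arXiv:1302.1170.

\bibitem{KO} J. Kari and N. Ollinger, \emph{Periodicity and immortality in
reversible computing}, MFCS 2008, LNCS 5162, 419--430.

\bibitem{Kurka} P. K\r{u}rka, \emph{On topological dynamics of Turing
machines}, Theoret. Comput. Sci. 174 (1997), 203--216.

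\bibitem{Moore} C. Moore, \emph{Generalized shifts: unpredictability and
undecidability in dynamical systems}, Nonlinearity 4 (1991), 199--230.

\bibitem{Oprocha} P. Oprocha, \emph{On entropy and Turing machine with
moving tape dynamical model}, Nonlinearity 19 (2006), 2475--2487.

\bibitem{YAG} T. Yokoyama, H. B. Axelsen and R. Gl\"uck, \emph{Reversible
flowchart languages and the structured reversible program theorem}, ICALP
2008, LNCS 5126, 258--270.

\end{thebibliography}

\end{document}
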